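\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times,hyperref}

\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fy{{\mathfrak y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\baselineskip=16pt

\title[General Artinian reductions and Sally's Conjecture]
{General Artinian reductions, Gorenstein tangent cones and Sally's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13D40, 13H10, 13H15.}

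\begin{abstract}
Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring $R$ containing $\mathbb Q$, let $J$ be a general minimal reduction of $I$, and set $\Lambda=\gr_{I/J}(R/J)$. We determine the graded rings $\Lambda$ that force $\gr_I(R)$ to be Cohen-Macaulay: they are those defined by relations of degree at most $a+1$, where $a$ is the least degree of the socle. It follows that, for $R$ Gorenstein, $\gr_I(R)$ is Gorenstein if and only if the Hilbert function of $\Lambda$ is symmetric. No assumption on the depth or on the reduction number is needed. We also prove a version of Sally's conjecture in which the lengths of the modules $I^{n+1}/JI^n$ are unrestricted. Finally, for the maximal ideal and in every equal characteristic, we find all the Hilbert functions of $\Lambda$ that force the tangent cone to be Cohen-Macaulay, and all those that force it to be almost Cohen-Macaulay.
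\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ with infinite residue field, let $I$ be an $\m$-primary ideal, and let $J$ be a minimal reduction of $I$. When the associated graded ring $G=\gr_I(R)$ is Cohen-Macaulay, its Hilbert function, its regularity and its type can be read off from the Artinian ring $\Lambda=\gr_{I/J}(R/J)$. In practice one knows $\Lambda$, which has finite length, and one does not know the depth of $G$. This leads to a basic question: which properties of $\Lambda$ force $G$ to be Cohen-Macaulay, or almost Cohen-Macaulay, that is, of depth at least $d-1$?

The first answers are due to Sally, and concern $I=\m$. She proved that $G$ is Cohen-Macaulay if $\Lambda$ has Hilbert function $(1,h)$ \cite{S1}, and that $G$ is Gorenstein if $R$ is Gorenstein and the Hilbert function is $(1,h,1)$ \cite{S2}. She conjectured that the function $(1,h,1)$ always forces $\depth G\geq d-1$ \cite{S4}. This was confirmed by Rossi and Valla \cite{RV1} and by Wang \cite{W}. Later work covers rings whose multiplicity is minimal or next to minimal for their initial degree and, more generally, ideals that satisfy the Valabrega-Valla equalities up to a degree $n$ for which $I^{n+1}/JI^n$ has length at most one (see \cite{EV}, \cite{E}, \cite{R} and \cite{RV}).

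A second line of work uses the ring structure of $\Lambda$. For $I=\m$, J.~Herzog showed that $G$ is Cohen-Macaulay if $R/J$ is graded and its cotangent module $T^1$ vanishes in degrees less than $-1$ \cite{JH}; see also \cite{BHe}. Heinzer, Kim and Ulrich studied whether the Gorenstein property lifts from $\Lambda$ to $G$. They proved that it does under an additional hypothesis, and that it does not in general \cite[Corollary~3.11 and Example~3.12]{HKU}.

These results allow $J$ to be any minimal reduction. In extending Sally's conjecture to ideals that are not $\m$-primary, Polini and Xie \cite{PX} and Mantero and Xie \cite{MX} worked with {\it general} minimal reductions instead. The latter authors showed that the relevant lengths are then independent of $J$, and used this to answer a question of Sally on stretched rings.\\

In this paper we show that, for a general $J$, the question above has a much more complete answer, already in the classical $\m$-primary case to which we confine ourselves. The point is that a relation involving generic elements of $I$ can be differentiated with respect to their coefficients. In this way a failure of the equality $J\cap I^n=JI^{n-1}$ produces a socle element of $\Lambda$ of degree at most $n-2$ (Corollary \ref{VVgen}). This is a local counterpart of the Socle Lemma of Huneke and Ulrich on general hyperplane sections of graded modules \cite{HU}.

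We now describe the main theorems, assuming for the first three that $R$ contains $\mathbb Q$. Let $a$ be the least degree of the socle of $\Lambda$. In Theorem \ref{CM} we prove that {\it $G$ is Cohen-Macaulay if $\Lambda$ is defined by relations of degree at most $a+1$}. We also prove the converse: every $\Lambda$ that needs a relation of higher degree comes from an ideal whose associated graded ring has depth zero. In particular $G$ is Cohen-Macaulay whenever $\Lambda$ is level.

From this we obtain Theorem \ref{Gor}: {\it $G$ is Gorenstein if and only if $\Lambda$ is Gorenstein, if and only if $R$ is Gorenstein and the Hilbert function of $\Lambda$ is symmetric}. Sally's theorem for $(1,h,1)$ is thus the first case of a statement that holds for all $\m$-primary ideals.

Theorem \ref{Sally} is a generalized Sally's conjecture. It gives $\depth G\geq d-1$ when the relations of degree greater than $a+1$ are generated by one element of degree $a+2$ and grow as slowly as possible. It places no bound on the lengths of the modules $I^{n+1}/JI^n$ (Example \ref{large}).

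Our last theorem is purely numerical and holds in every equal characteristic. Let $I=\m$ and let $H$ be the Hilbert function of $\Lambda$. Using Macaulay expansions we define an integer $\varepsilon(H)$ with $0\leq \varepsilon(H)\leq e_0(\m)-H(1)-1$. Theorem \ref{HF} says that {\it $H$ forces $G$ to be Cohen-Macaulay if and only if $\varepsilon(H)=0$, and forces $G$ to be almost Cohen-Macaulay if and only if $\varepsilon(H)\leq 1$ or $H=(1,2,1,\ldots,1)$}. This is the full list of the Hilbert functions for which the conclusions of Sally's theorem and of Sally's conjecture hold.\\

The paper is organized as follows. Section 2 contains the definitions and the known facts that we use. In Section 3 we prove the Valabrega-Valla equalities for general reductions, draw their consequences for the depth, and construct the rings needed for the converse statements. Theorems \ref{CM}, \ref{Gor} and \ref{Sally} are proved in Section 4, where examples explain the roles of genericity and of the characteristic. Section 5 is devoted to the maximal ideal and to Theorem \ref{HF}.

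\section{The Main Definitions}

Unless otherwise stated, $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d\geq 1$ with $k$ infinite, $I=(f_1,\ldots,f_m)$ is an $\m$-primary ideal, and $G=\gr_I(R)$. We write $\lambda$ for length and $x^*$ for the initial form of $x$. To a minimal reduction $J=(x_1,\ldots,x_d)$ of $I$ we attach the following objects.
\begin{itemize}
\item The Artinian reduction $A=R/J$, whose length is $e_0(I)$.
\item The graded ring $\Lambda=\gr_{IA}(A)$ and its Hilbert function $H(n)=\lambda(\Lambda_n)$.
\item The index of nilpotency $s=\max\{n\mid \Lambda_n\neq 0\}$.
\end{itemize}
By the criterion of Valabrega and Valla \cite{VV}, $G$ is Cohen-Macaulay if and only if $J\cap I^n=JI^{n-1}$ for all $n\geq 1$. In that case $G/(x_1^*,\ldots,x_d^*)=\Lambda$.

Let $Z=(Z_{ij})$ be a $d\times m$ matrix of variables, and set
$$R'=R[Z]_{\m R[Z]},\qquad I'=IR',\qquad x_i'=\sum_{j}Z_{ij}f_j,\qquad J'=(x_1',\ldots,x_d').$$
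Then $J'$ is a minimal reduction of $I'$. We write $\Lambda'=\gr_{I'/J'}(R'/J')$.

\begin{Definition}\label{general}
A minimal reduction $J$ of $I$ is {\it general} if, for every $n\geq 1$, the ideals
$$J+I^n,\qquad JI^{n-1},\qquad (J+I^{n+1}):I$$
have the same colengths as the ideals of $R'$ formed in the same way from $J'$ and $I'$.
\end{Definition}

By Lemma \ref{spec} below, $d$ elements of $I$ that are general in the usual sense generate such a reduction. The Hilbert function $H$ is the same for all general $J$.

Now let $\Lambda$ be any standard graded Artinian ring with $\Lambda_0$ local, and let $s$ be its top degree. We denote by $a(\Lambda)$ the least degree of a nonzero socle element. This is also the least degree of a nonzero homogeneous element killed by $\Lambda_1$. We call $\Lambda$ {\it level} if $a(\Lambda)=s$. When $\Lambda=\gr_{IA}(A)$, taking initial forms shows that
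\begin{equation}\label{colon}
a(\Lambda)\geq q\quad\Longleftrightarrow\quad (J+I^{n+1}):I=J+I^n\ \text{ for }1\leq n\leq q.
\end{equation}

\begin{Definition}\label{late}
Write $\Lambda=\Sym_{\Lambda_0}(\Lambda_1)/\fa$. For $q\geq 0$, let $\Lambda^{(q)}$ be the quotient of $\Sym_{\Lambda_0}(\Lambda_1)$ by the elements of $\fa$ of degree at most $q+1$, and let $E^{(q)}$ be the kernel of $\Lambda^{(q)}\to\Lambda$. The module of {\it late relations} of $\Lambda$ is $E(\Lambda)=E^{(a(\Lambda))}$.
\end{Definition}

Thus $E(\Lambda)=0$ means that $\Lambda$ is defined by relations of degree at most $a(\Lambda)+1$. Since $\fa$ is generated in degrees at most $s+1$, we have $E^{(s)}=0$. Hence a level ring has no late relations.

We next define a numerical analogue of $a(\Lambda)$. Let
$$c=\binom{c_n}{n}+\cdots+\binom{c_j}{j},\qquad c_n>\cdots>c_j\geq j\geq 1,$$
be the $n$-th Macaulay expansion of an integer $c\geq 1$. Set
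$$\partial_n(c)=\binom{c_n-1}{n-1}+\cdots+\binom{c_j-1}{j-1},\qquad \partial_n(0)=0.$$
Let $H$ be the Hilbert function of a standard graded Artinian $k$-algebra, with $h=H(1)\geq 1$. We recall three facts from \cite[Section~4.2]{BH}.
\begin{itemize}
\item (Macaulay) There is a lex-segment ideal $L\subseteq k[y_1,\ldots,y_h]$ whose quotient has Hilbert function $H$. The monomials of degree $n$ outside $L$, called {\it standard}, are the last $H(n)$ ones in the lexicographic order. Exactly $\partial_n(H(n))$ of them are divisible by $y_h$.
\item (Macaulay) If a standard graded $k$-algebra has dimension at most $1$ in some degree $n\geq 1$, then the same holds in all higher degrees.
\item (Green \cite{Gr}) In a standard graded algebra with Hilbert function $H$ over an infinite field, multiplication by a general linear form from degree $n-1$ to degree $n$ has rank at least $\partial_n(H(n))$.
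\end{itemize}

\begin{Definition}\label{excess}
For $H$ as above, set
$$a(H)=\min\{n\mid \partial_{n+1}(H(n+1))<H(n)\},\qquad \varepsilon(H)=\sum_{n>a(H)}H(n).$$
We call $\varepsilon(H)$ the {\it excess} of $H$.
\end{Definition}

A standard monomial $\mu$ lies in the socle of $k[y]/L$ if and only if $\mu y_h\in L$. So this socle has dimension $H(n)-\partial_{n+1}(H(n+1))$ in degree $n$, and
\begin{equation}\label{lex}
a(H)=a(k[y]/L).
\end{equation}

\begin{Example}
One always has $a(H)\geq 1$. Hence minimal multiplicity gives $\varepsilon(H)=0$, and almost minimal multiplicity gives $\varepsilon(H)\leq 1$. More generally, $a(H)\geq q$ if $H(n)=\binom{h+n-1}{n}$ for all $n\leq q$.
\end{Example}

\begin{Example}\label{short}
Let $H=(1,h,c)$. Then $\partial_2(c)=h$ if and only if $c>\binom h2$. Therefore $\varepsilon(H)=0$ if $c>\binom h2$, and $\varepsilon(H)=c$ otherwise.
\end{Example}

\section{Structure of general minimal reductions}

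We first check that Definition \ref{general} describes an open dense set of reductions. This is an application of the Specialization Lemma of Mantero and Xie \cite[Lemma~3.1]{MX}; we include the short argument needed here.

\begin{Lemma}\label{spec}
There is a dense open set $U\subseteq k^{dm}$ with the following property. If the residue class of $\xi=(\xi_{ij})\in R^{dm}$ lies in $U$, then the elements $x_i=\sum_j\xi_{ij}f_j$ generate a general minimal reduction of $I$.
\end{Lemma}

\begin{proof}
Let $M$ be a finite $R[Z]$-module such that $M\otimes R'$ has finite length. Using a prime filtration of $M$, we find $\varphi\notin\m R[Z]$ such that $M_\varphi$ has a finite filtration with all factors equal to $k[Z]_\varphi$. If $\varphi(\xi)$ is a unit, then $Z-\xi$ is a regular sequence on $k[Z]_\varphi$ with quotient $k$. Hence $\lambda_R(M/(Z-\xi)M)=\lambda_{R'}(M\otimes R')$.

Choose $N$ with $I'^N=J'I'^{N-1}$. For $1\leq n\leq N+1$, apply the above to the modules $R[Z]/((x')+I^nR[Z])$ and $R[Z]/(x')I^{n-1}$, and to the cokernel of the map
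$$R[Z]\longrightarrow \big(R[Z]/((x')+I^{n}R[Z])\big)^m,\qquad 1\longmapsto(f_1,\ldots,f_m).$$
This gives the equalities of Definition \ref{general} for $n\leq N$. In particular $I^N=JI^{N-1}$, and the equalities for $n>N$ follow.
\end{proof}

The next proposition is the main tool of the paper. It uses neither that $R$ is Cohen-Macaulay nor that $I$ is $\m$-primary.

\begin{Proposition}\label{socle}
Let $n\geq 1$. Assume that, whenever $i\geq 0$, $j\geq 1$ and $i+j<n$, no nonzero element of $\Lambda'_i$ is killed by the $j$-th powers of all the elements of $\Lambda'_1$. Then $J'\cap I'^n=J'I'^{n-1}$.
\end{Proposition}

\begin{proof}
Since $J'^n\subseteq J'I'^{n-1}$, it is enough to prove that
\begin{equation}\label{step}
J'^j\cap I'^n\subseteq J'I'^{n-1}+(J'^{j+1}\cap I'^n)\qquad\text{for }1\leq j<n.
\end{equation}
Let $g=\sum_{|\gamma|=j}c_\gamma x'^\gamma$ be an element of $I'^n$, where $\gamma\in\mathbb N^d$ and $c_\gamma\in R'$.

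Let $T=(T_{il})$ be a second $d\times m$ matrix of variables. The substitution $Z\mapsto Z+T$ defines an $R$-algebra homomorphism $\theta\colon R'\to R'[[T]]$, and the constant term of $\theta(c)$ is $c$. We have
$$\theta(I'^n)\subseteq I^nR'[[T]],\qquad \theta(x_i')=x_i'+\ell_i,\quad\text{where }\ell_i=\sum_lT_{il}f_l.$$
Put $\mathfrak b=J'+I'^n$. Applying $\theta$ to $g$ gives
$$\sum_{|\gamma|=j}\theta(c_\gamma)\,\ell_1^{\gamma_1}\cdots\ell_d^{\gamma_d}=0\qquad\text{in }(R'/\mathfrak b)[[T]].$$
Give the variables in the $i$-th row of $T$ the $i$-th unit vector as multidegree. For $|\gamma|=j$, the component of multidegree $\gamma$ of this equation is
$$c_\gamma\,\ell_1^{\gamma_1}\cdots\ell_d^{\gamma_d}=0\qquad\text{in }(R'/\mathfrak b)[T].$$
Given $v=\sum_l r_lf_l\in I'$, substitute $T_{il}=r_l$ for all $i$ and $l$. We obtain
$$c_\gamma v^j\in J'+I'^n\qquad\text{for every }v\in I'.$$

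Suppose that $c_\gamma\notin J'+I'^{n-j}$. Then $c_\gamma$ has a nonzero initial form in $\Lambda'_i$ for some $i<n-j$. This form is killed by the $j$-th powers of all the elements of $\Lambda_1'$, contrary to the assumption. Hence $c_\gamma\in J'+I'^{n-j}$ for every $\gamma$, and $g\in J'^{j+1}+J'^jI'^{n-j}$. As $J'^jI'^{n-j}\subseteq J'I'^{n-1}\subseteq I'^n$, this proves (\ref{step}).
\end{proof}

\begin{Corollary}\label{VVgen}
Let $J$ be a general minimal reduction of $I$. Assume either that
\begin{itemize}
\item[(i)] $q=a(\Lambda)$ and the characteristic of $k$ is zero or greater than $q$, or that
\item[(ii)] $I=\m\neq J$ and $q=a(H)$.
\end{itemize}
Then $J\cap I^n=JI^{n-1}$ for $1\leq n\leq q+1$.
\end{Corollary}

\begin{proof}
The equality $J\cap I^n=JI^{n-1}$ is equivalent to
$$\lambda(R/JI^{n-1})=\lambda(R/J)+\lambda(R/I^n)-\lambda(R/(J+I^n)),$$
so it suffices to prove it for $J'$ and $I'$. The ring $\Lambda'$ has Hilbert function $H$, and $a(\Lambda')=a(\Lambda)$ by (\ref{colon}). Let $0\neq c\in\Lambda_i'$, and let $j\geq 1$ with $i+j\leq q$. By Proposition \ref{socle}, we only have to find $v\in\Lambda_1'$ with $cv^j\neq 0$.

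In case (i) we have $c\Lambda'_j\neq 0$, because $\Lambda_1'$ kills no nonzero element of degree less than $q$. Since $j!$ is a unit, $\Lambda_j'$ is generated by $j$-th powers of elements of $\Lambda_1'$, and one of them does not kill $c$.

In case (ii) we have $\partial_{n+1}(H(n+1))\geq H(n)$ for all $n<q$. By Green's theorem, a general $v\in\Lambda_1'$ is injective on $\Lambda_n'$ for all $n<q$.
\end{proof}

We now turn these equalities into information on the depth. The lifting of multiplication by $z$ in the next proof is the device used by Kumashiro, for the Sally module, in his proof of Rossi's conjecture in characteristic zero \cite[Lemma~3.1]{K}. When the modules $(J\cap I^n)/JI^{n-1}$ have total length one, the result is due to Guerrieri \cite{Gu}.

\begin{Lemma}\label{Gauss}
Assume that $R$ contains a field. Let $J$ be a minimal reduction of $I$, and set $V_n=(J\cap I^n)/JI^{n-1}$. Suppose there are $p\geq 1$, $g\in J\cap I^{p+1}$ and $z\in I$ such that $V_n=0$ for $n\leq p$, $\m g\subseteq JI^p$, and $V_{p+1+i}$ is generated by the class of $z^ig$ for every $i\geq 0$. Then $\depth G\geq d-1$.
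\end{Lemma}

\begin{proof}
We may assume that $R$ is complete, with coefficient field $k$. Then $R$ is a finite free module over $P=k[[x_1,\ldots,x_d]]$. Let $\p$ be the maximal ideal of $P$. Choose elements $e_\mu\in I^{n_\mu}$ such that, for every $n\geq 0$, those with $n_\mu\geq n$ map to a $k$-basis of $I^nA$. They form a $P$-basis of $R$. Nonpositive powers of an ideal will mean the unit ideal.

For $n\in\mathbb Z$, let $L_n=\bigoplus_\mu\p^{\,n-n_\mu}e_\mu$, and let $F_n$ be the $k$-span of the elements $x^\gamma e_\mu$ with $|\gamma|+n_\mu<n$. Then $R=L_n\oplus F_n$ and $L_n\subseteq I^n$. Hence
$$I^n=L_n\oplus W_n,\qquad\text{where }W_n=I^n\cap F_n.$$
Let $\pi_n\colon I^n\to W_n$ be the projection. Since $x_iL_n\subseteq L_{n+1}$ and $x_iF_n\subseteq F_{n+1}$, we have $\pi_{n+1}(x_ic)=x_i\pi_n(c)$. So the extended Rees algebra decomposes as
$$\mathcal R=\bigoplus_{n\in\mathbb Z}I^nt^n=\mathcal L\oplus\mathcal W,\qquad \mathcal L=\bigoplus_n L_nt^n,\quad \mathcal W=\bigoplus_n W_nt^n,$$
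as a module over the polynomial ring $B=k[x_1t,\ldots,x_dt]$. The module $\mathcal W$ vanishes in degrees $\leq 0$. It is torsion-free, since it lies in the free $P[t]$-module $R[t]$.

The images of $I^n$ and $F_n$ in $A$ meet in zero, so $W_n\subseteq J$. Also $L_n\cap J=\sum_ix_iL_{n-1}$. Therefore
$$J\cap I^n=\Big(\sum_ix_iL_{n-1}\Big)\oplus W_n,\qquad JI^{n-1}=\Big(\sum_ix_iL_{n-1}\Big)\oplus\sum_ix_iW_{n-1}.$$
Thus $\pi_n$ induces an isomorphism $V_n\cong(\mathcal W/B_+\mathcal W)_n$. As $V_n=0$ for $n\gg 0$, the $B$-module $\mathcal W$ is finite.

Define $X\colon\mathcal W\to\mathcal W$ by $X(ct^n)=\pi_{n+1}(zc)t^{n+1}$. This map is $B$-linear, and it induces multiplication by $z$ on $\bigoplus_n V_n$. Set $w=\pi_{p+1}(g)t^{p+1}$. By assumption the classes of the elements $z^ig$ span $\bigoplus_nV_n$ over $k$. So the elements $X^iw$, $i\geq 0$, generate $\mathcal W$, by the graded Nakayama Lemma.

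Let $K$ be the fraction field of $B$ and let $\rho$ be the rank of $\mathcal W$. Since $\mathcal W\otimes_BK$ is cyclic under $X$, the minimal polynomial $\chi$ of $X$ on this space has degree $\rho$. As $X$ is integral over $B$, Gauss's Lemma shows that $\chi$ has coefficients in $B$. It kills $\mathcal W$ because $\mathcal W$ is torsion-free. Hence the $\rho$ elements $w,Xw,\ldots,X^{\rho-1}w$ generate $\mathcal W$, and $\mathcal W$ is free.

The module $\mathcal L$ is a direct sum of shifts of $P[\p t,t^{-1}]$, on which $x_1t,\ldots,x_dt$ is a regular sequence. So this sequence is regular on $\mathcal R$, and $\mathcal R$ has depth at least $d$ at its homogeneous maximal ideal. Since $G=\mathcal R/t^{-1}\mathcal R$, we obtain $\depth G\geq d-1$.
\end{proof}

\begin{Proposition}\label{depth}
Let $J$ be a minimal reduction of $I$, and let $q\geq 0$ be such that $J\cap I^n=JI^{n-1}$ for $1\leq n\leq q+1$.
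\begin{itemize}
\item[(a)] If $E^{(q)}=0$, then $G$ is Cohen-Macaulay.
\item[(b)] Assume that $R$ contains a field. If $E^{(q)}$ is generated in degree $q+2$ and has length at most $1$ in each of the degrees $q+2$ and $q+3$, then $\depth G\geq d-1$.
\item[(c)] The hypothesis on $E^{(q)}$ in {\rm (b)} holds if $\sum_{n>q}H(n)=1$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\mathcal K$ be the kernel of the surjection $G/(x_1^*,\ldots,x_d^*)\to\Lambda$. For $n\geq 1$ we have
$$\mathcal K_n\cong\frac{J\cap I^n}{JI^{n-1}+(J\cap I^{n+1})}.$$
Thus $\mathcal K$ vanishes in degrees at most $q+1$. It follows that $G/(x_1^*,\ldots,x_d^*)$ is a quotient of $\Lambda^{(q)}$, and that $\mathcal K$ is a quotient of $E^{(q)}$.

(a) If $\mathcal K=0$, then iteration gives $J\cap I^n\subseteq JI^{n-1}+I^N$ for all $n$ and $N$. Hence $J\cap I^n=JI^{n-1}$ for all $n$.

(b) We may assume that $\mathcal K\neq 0$. Set $p=q+1$. Then $\mathcal K$ is generated by the class of an element $g\in J\cap I^{p+1}$, and this class is killed by $\m$. So $\mathcal K$ is a shift of a standard graded $k$-algebra whose degree one part has dimension at most $1$. Choose $z\in I$ whose image spans this part. For $i\geq 0$ and $n=p+1+i$ we obtain
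$$J\cap I^n=JI^{n-1}+(z^ig)+(J\cap I^{n+1}).$$
Iterating as in (a) gives $J\cap I^n=JI^{n-1}+(z^ig)$. Now $zg\in I(J\cap I^p)=JI^p$, so $J\cap I^{p+2}\subseteq JI^p$. Therefore $\m g\subseteq JI^p+(J\cap I^{p+2})=JI^p$, and Lemma \ref{Gauss} applies.

(c) Here $\Lambda_{q+1}$ has length $1$ and $\Lambda_{q+2}=0$. Hence $E^{(q)}=\Lambda^{(q)}_{\geq q+2}$, which is generated in degree $q+2$. In degrees at least $q+1$, the ring $\Lambda^{(q)}$ is killed by $\m$, and so it agrees with the standard graded $k$-algebra $\Lambda^{(q)}/\m\Lambda^{(q)}$. By Macaulay's theorem it has length at most $1$ in each of these degrees.
\end{proof}

To prove converse statements we need rings whose Artinian reductions can all be computed.

\begin{Lemma}\label{nil}
Assume that $I=(x_1,\ldots,x_d)+\fy$, where $\fy$ is a nilpotent ideal. Then every minimal reduction $J$ of $I$ satisfies $I=J+\fy$ and $\lambda(R/J)=\lambda(R/(x_1,\ldots,x_d))$.
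\end{Lemma}

\begin{proof}
The image of $I$ in $R/\fy$ is a parameter ideal, so it has no proper reduction. Both lengths equal $e_0(I)$, since $(x_1,\ldots,x_d)$ is a minimal reduction of $I$.
\end{proof}

The next construction sets a late relation equal to a multiple of an early socle element. Equations of the same shape appear in \cite[Theorem~4.1]{K}.

\begin{Proposition}\label{deform}
Let $\Lambda$ be a standard graded Artinian ring, where $\Lambda_0$ is local with infinite residue field $k$. Assume that $E(\Lambda)$ needs at least $c\geq 1$ generators. Then there are a Cohen-Macaulay local ring $R$ of dimension $c$ and an $\m$-primary ideal $I$ such that $\depth\gr_I(R)=0$ and $\gr_{I/J}(R/J)\cong\Lambda$ for every minimal reduction $J$ of $I$. If $\Lambda_0=k$, then $R$ contains $k$ and $I=\m$.
\end{Proposition}

\begin{proof}
Set $a=a(\Lambda)$. There is a graded quotient $D$ of $\Lambda^{(a)}$ mapping onto $\Lambda$, whose kernel lies in the socle of $D$ and has a $k$-basis $g_1,\ldots,g_c$ of forms of degree at least $a+2$. The rings $D$ and $\Lambda$ agree in degrees at most $a+1$. Hence $D$ has a socle element $f$ of degree $a$ that is nonzero in $\Lambda$. Put
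$$R=D[[x_1,\ldots,x_c]]/(g_1-x_1f,\ldots,g_c-x_cf),\qquad I=(x_1,\ldots,x_c)+D_+R.$$
The ideal $(f,g_1,\ldots,g_c)$ of $D[[x]]$ is a free $k[[x]]$-module of rank $c+1$, and the elements $g_i-x_if$ generate a direct summand of rank $c$. So there is an exact sequence
$$0\longrightarrow k[[x]]\longrightarrow R\longrightarrow(\Lambda/(f))[[x]]\longrightarrow 0.$$
Thus $R$ is Cohen-Macaulay of dimension $c$. Moreover $R/(x_1,\ldots,x_c)=\Lambda$.

Let $J$ be a minimal reduction of $I$. By Lemma \ref{nil}, $I=J+D_+R$. Since $D_+$ is nilpotent, the map $D\to R/J$ is surjective. It kills $g_i$, because $x_if\in (J+D_+R)f\subseteq J$. Comparing lengths, we obtain an isomorphism $\Lambda\cong R/J$ that takes $\Lambda_+$ to $I/J$.

Finally, $f^*$ is a nonzero element of degree $a$ in $\gr_I(R)$, while $If\subseteq I^{a+2}$. Hence $\gr_I(R)$ has depth zero.
\end{proof}

\section{Cohen-Macaulayness, Gorensteinness and almost Cohen-Macaulayness of $\gr_I(R)$}

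We begin by characterizing the Artinian rings that force the Cohen-Macaulay property.

\begin{Theorem}\label{CM}
Let $\Lambda$ be a standard graded Artinian ring, where $\Lambda_0$ is local with infinite residue field of characteristic zero or greater than $a(\Lambda)$. The following are equivalent.
\begin{itemize}
\item[(a)] The ring $\gr_I(R)$ is Cohen-Macaulay whenever $R$ is Cohen-Macaulay, $I$ is $\m$-primary, and $\gr_{I/J}(R/J)\cong\Lambda$ for some general minimal reduction $J$ of $I$.
\item[(b)] The ring $\Lambda$ is defined by relations of degree at most $a(\Lambda)+1$, that is, $E(\Lambda)=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Corollary \ref{VVgen}(i) and Proposition \ref{depth}(a), with $q=a(\Lambda)$, show that (b) implies (a). If $E(\Lambda)\neq 0$, then Proposition \ref{deform} with $c=1$ gives a counterexample to (a).
\end{proof}

\begin{Corollary}\label{level}
Let $J$ be a general minimal reduction of $I$, and assume that the characteristic of $k$ is zero or greater than $s$. If $\Lambda$ is level, then $G$ is Cohen-Macaulay. In particular $I^{s+1}=JI^s$, and the Hilbert series of $G$ is $\sum_nH(n)t^n/(1-t)^d$.
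\end{Corollary}

\begin{proof}
A level ring has no late relations.
\end{proof}

We now come to the Gorenstein property. The equivalence of (b) and (c) below concerns only the Artinian ring $A$ and is known (see \cite{Wa}, \cite{Ia} and \cite{HKU}). The new assertion is that these conditions imply (a).

\begin{Theorem}\label{Gor}
Let $J$ be a general minimal reduction of $I$, and assume that the characteristic of $k$ is zero or greater than $s$. The following are equivalent.
\begin{itemize}
\item[(a)] $\gr_I(R)$ is Gorenstein.
\item[(b)] $\gr_{I/J}(R/J)$ is Gorenstein.
\item[(c)] $R$ is Gorenstein and $H(n)=H(s-n)$ for $0\leq n\leq s$.
\item[(d)] $R$ is Gorenstein and $2\sum_nnH(n)=s\cdot e_0(I)$.
\end{itemize}
\end{Theorem}

\begin{proof}
If (b) holds, then $\Lambda$ is level, so $G$ is Cohen-Macaulay by Corollary \ref{level}. Thus under either (a) or (b), the ring $\Lambda$ is the quotient of $G$ by a regular sequence. Hence (a) and (b) are equivalent. Since (a) implies that $R$ is Gorenstein, we may assume from now on that $R$ and $A$ are Gorenstein.

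For $0\leq j\leq s+1$ we have $I^{s+1-j}A\subseteq 0:_AI^j$. By duality, $\lambda(0:_AI^j)=\lambda(A/I^jA)$. Hence
$$\delta_j=\lambda\big((0:_AI^j)/I^{s+1-j}A\big)=\sum_{n=0}^{j-1}\big(H(n)-H(s-n)\big)\geq 0.$$
Summing over $j$ gives $\sum_j\delta_j=s\cdot e_0(I)-2\sum_nnH(n)$. So each of (c) and (d) says that all the $\delta_j$ vanish.

If (b) holds, then $c\Lambda_j\neq 0$ for every nonzero $c\in\Lambda_i$ with $i+j\leq s$. This gives $\delta_j=0$ for all $j$. Conversely, if all the $\delta_j$ vanish, then for $1\leq n\leq s$,
$$I^{n+1}A:_AI=0:_AI^{s-n+1}=I^nA.$$
By (\ref{colon}) the socle of $\Lambda$ lies in $\Lambda_s=I^sA$. It is therefore contained in the socle of $A$, and has length one.
\end{proof}

The next example shows that $J$ has to be general, even for the maximal ideal of a complete intersection; compare \cite[Example~3.12]{HKU}.

\begin{Example}
Let $R=k[[x,y,z]]/(y^2,z^3-xy)$. The ideal $J=(x)$ is a minimal reduction of $\m$, and $\Lambda=k[y,z]/(y^2,z^3)$ is Gorenstein. However $x^*y^*=0$, so $\gr_\m(R)$ is not Cohen-Macaulay.
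\end{Example}

The hypothesis on the characteristic cannot be removed from Theorem \ref{CM}.

\begin{Example}
Let $k$ have characteristic $p>0$, and let
$$R=k[[x,y,z]]/(y^{2p},\,y^pz^p,\,z^{2p+1}-x^py^p).$$
The three equations are the maximal minors of
$$\begin{pmatrix}z^p&y^p&0\\ x^p&z^{p+1}&y^p\end{pmatrix},$$
so $R$ is Cohen-Macaulay of dimension one. Let $J$ be any minimal reduction of $\m$. By Lemma \ref{nil} we have $x\in J+(y,z)$. Hence $x^p\in J+(y^p,z^p)$ and $x^py^p\in J$. Comparing lengths gives $\Lambda=k[y,z]/(y^{2p},y^pz^p,z^{2p+1})$. The socle of this ring is spanned by $y^{2p-1}z^{p-1}$ and $y^{p-1}z^{2p}$. Thus $a(\Lambda)+1=3p-1\geq 2p+1$, and $E(\Lambda)=0$. But $(x^*)^p(y^*)^p=0$ and $(y^*)^p\neq 0$, so $\gr_\m(R)$ is not Cohen-Macaulay.
\end{Example}

We now allow one late relation.

\begin{Theorem}\label{Sally}$[$Generalized Sally's Conjecture$]$
Let $J$ be a general minimal reduction of $I$, and set $a=a(\Lambda)$. Assume that $R$ contains a field of characteristic zero or greater than $a$. If $E=E(\Lambda)$ is generated in degree $a+2$ and
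$$\lambda(E_{a+2})\leq 1,\qquad\lambda(E_{a+3})\leq 1,$$
then $\depth\gr_I(R)\geq d-1$. The hypothesis on $E$ holds in particular if $\lambda((I^{a+1}+J)/J)\leq 1$.
\end{Theorem}

\begin{proof}
Combine Corollary \ref{VVgen}(i) with Proposition \ref{depth}, for $q=a$.
\end{proof}

Sally's conjecture is the case $I=\m$ and $H=(1,h,1)$. Neither the number nor the degree of the generators of $E$ can be increased. For the number this is Proposition \ref{deform}. For the degree it is Case 2 in the proof of Theorem \ref{HF} with $H=(1,3,1,1)$, where $a=1$ and $E$ has the basis $z^4,z^5,\ldots$.

\begin{Example}\label{large}
Fix $r\geq 2$, and let
$$\Lambda=k[w,z,y_1,\ldots,y_r]/(w^2,\ wz,\ z^3,\ wy_i,\ zy_i,\ y_i^2\mid 1\leq i\leq r).$$
Then $a(\Lambda)=1$, and $E(\Lambda)$ has the basis $z^3,z^4,\ldots$. Let $R$ be any equicharacteristic Cohen-Macaulay local ring with $\gr_{\m/J}(R/J)\cong\Lambda$ for a general $J$. By Theorem \ref{Sally}, $\gr_\m(R)$ is almost Cohen-Macaulay, and by Proposition \ref{deform} it need not be Cohen-Macaulay. Here the index of nilpotency $r$ and the length $\lambda(\m^2/J\m)=2^r-r$ are arbitrarily large.
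\end{Example}

\section{The case of the maximal ideal}

In this section $I=\m$, and $k$ is an infinite field of any characteristic. Let $H$ be the Hilbert function of a standard graded Artinian $k$-algebra with $h=H(1)\geq 1$ and top degree $s$. We denote by $\mathcal C(H)$ the class of the equicharacteristic Cohen-Macaulay local rings of positive dimension with residue field $k$ whose general Artinian reductions have Hilbert function $H$.

We first treat the one family that is not accounted for by the excess: the stretched rings of embedding codimension two.

\begin{Proposition}\label{stretched}
Let $H=(1,2,1,\ldots,1)$ with $s\geq 3$. Then $\depth G\geq d-1$ for every $R\in\mathcal C(H)$.
\end{Proposition}

\begin{proof}
We may assume that $R$ is complete. Since $\Lambda_2$ and $\Lambda_3$ have dimension one, there are $y,z\in\m$ that give a basis of $\Lambda_1$ with $y\Lambda_2=0$ and $z\Lambda_2=\Lambda_3$. Then $zy\Lambda_1=0$, and $z$ is injective on $\Lambda_2$, so $y\Lambda_1=0$. As $J\cap\m^2=J\m$, it follows that
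$$y^2,\ yz\in J\m+\m^3,\qquad\text{and hence}\qquad\m^2=(J,z)\m.$$

Regard $R$ as a module over the power series ring $Q=k[[x_1,\ldots,x_d,Z]]$, where $Z$ acts as $z$. Let $\n$ be the maximal ideal of $Q$, and set $C=\gr_\n(Q)$. The elements $1$ and $y$ minimally generate $R$, so $R=F/N$ with $F=Qe_0\oplus Qe_1$ and $N\subseteq\n F$. The $\m$-adic filtration of $R$ is the image of the filtration $F_n=\n^ne_0+\n^{n-1}e_1$. By the Auslander-Buchsbaum formula, $N$ is free of rank two.

The relation on $yz$ gives an element $v_1=\beta e_0+\ell e_1$ of $N$ with $\beta\in\n^2$ and $\ell\equiv Z$ modulo $(x_1,\ldots,x_d)+\n^2$. Since $v_1\notin\n^2F$, it is part of a basis $v_1,v_2$ of $N$. Give $M=F/Qv_1$ the quotient filtration. Then
$$\gr M=(Ce_0\oplus Ce_1)/C(\beta_2e_0+\ell^*e_1),$$
where $\beta_2$ is the quadratic part of $\beta$. Let $v$ be the image of $v_2$ in $M$. Then $G$ is the quotient of $\gr M$ by the initial forms of the elements of $Qv$.

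If $v^*$ has zero annihilator in $C$, these initial forms generate $Cv^*\cong C$. Since $\depth\gr M\geq d$ and $\depth C=d+1$, the ring $G$ is Cohen-Macaulay.

Otherwise $\gr M$ has torsion, so $\ell^*$ divides $\beta_2$. Adding an element of $\n e_0$ to $e_1$, we may assume that $\beta_2=0$. Then $\gr M=Ce_0\oplus(C/(\ell^*))e_1$, and $v^*=\alpha e_1$ with $0\neq\alpha\in C/(\ell^*)\cong k[x_1,\ldots,x_d]$. Moreover $\ell v=\delta e_0$ for some nonzero $\delta\in Q$. Every $u\in Q$ can be written as $u_0+u_1\ell$ with $u_0\in k[[x_1,\ldots,x_d]]$, and then
$$uv=u_0v+u_1\delta e_0.$$
When these two terms are nonzero, their initial forms are $u_0^*\alpha e_1$ and $u_1^*\delta^*e_0$. They lie in different summands of $\gr M$, so they cannot cancel. Hence, as a $C$-module,
$$G\cong C/(\delta^*)\ \oplus\ k[x_1,\ldots,x_d]/(\alpha),$$
which has depth at least $d-1$.
\end{proof}

\begin{Theorem}\label{HF}
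Let $H$ be as above.
\begin{itemize}
\item[(a)] The ring $\gr_\m(R)$ is Cohen-Macaulay for every $R\in\mathcal C(H)$ if and only if $\varepsilon(H)=0$.
\item[(b)] The ring $\gr_\m(R)$ is almost Cohen-Macaulay for every $R\in\mathcal C(H)$ if and only if $\varepsilon(H)\leq 1$ or $H=(1,2,1,\ldots,1)$.
\end{itemize}
If the condition in {\rm (b)} fails, then $\mathcal C(H)$ contains a two-dimensional ring whose associated graded ring has depth zero.
\end{Theorem}

\begin{proof}
Set $a=a(H)$. By Corollary \ref{VVgen}(ii), Proposition \ref{depth} applies with $q=a$ to every $R\in\mathcal C(H)$. If $\varepsilon(H)=0$, then $a=s$ and $E^{(a)}=0$, so $G$ is Cohen-Macaulay. If $\varepsilon(H)=1$, then parts (b) and (c) of that proposition give $\depth G\geq d-1$. The function $(1,2,1,\ldots,1)$ has excess at most $1$ when $s\leq 2$, and is covered by Proposition \ref{stretched} when $s\geq 3$. So the conditions are sufficient.

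For the converse, assume that $\varepsilon(H)\geq 1$, so that $s\geq a+1$. Then $h\geq 2$, because $a=s$ when $h=1$. Let $L\subseteq k[y_1,\ldots,y_h]$ be the lex-segment ideal of $H$, and set $y=y_{h-1}$, $z=y_h$ and $\Lambda=k[y_1,\ldots,y_h]/L$. By (\ref{lex}), $a(\Lambda)=a$. The monomial $z^{s+1}$ is a minimal generator of $L$ of degree at least $a+2$. Hence $E(\Lambda)\neq 0$, and Proposition \ref{deform} completes the proof of (a).

Assume now that $\varepsilon(H)\geq 2$ and $H\neq(1,2,1,\ldots,1)$. If $H(a+1)=1$, then $H(a)\geq 2$ by the definition of $a$. In that case, moreover, $s\geq a+2$, and $z^n$ is the only standard monomial of degree $n$ for $a<n\leq s$. So there are three cases.

\smallskip
\noindent{\bf Case 1:} $H(a+1)\geq 2$.

Here $yz^a$ is standard. Let $j\geq a+1$ be the least integer with $yz^j\in L$. Then $yz^{j-1}$ is standard, and hence so is $z^j$. Thus $yz^j$ is a second minimal generator of $L$ of degree at least $a+2$, and Proposition \ref{deform} applies with $c=2$.

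\smallskip
\noindent{\bf Case 2:} $H(a+1)=1$ and $H(a)\geq 3$.

The monomials $z^a$ and $w=yz^{a-1}$ are standard. Let $v$ be a third standard monomial of degree $a$. The standard monomials, together with $zw$, $z^{s+1}$ and $z^{s+2}$, form a set closed under taking divisors. Let $D$ be the monomial quotient of $k[y_1,\ldots,y_h]$ with this set as a basis. In $D$, the elements $v$, $zw$ and $z^{s+2}$ are killed by all the variables, while $w$ and $z^{s+1}$ are killed by all the variables other than $z$. Consider the following elements of $D[[x_1,x_2]]$:
$$r_1=zw-x_2v,\qquad r_2=z^{s+1}-x_1v-x_2^2w,\qquad r_3=z^{s+2}-x_2^3v.$$
We have $zr_2=r_3-x_2^2r_1$, and all the other products $y_ir_j$ are zero. So the $k[[x_1,x_2]]$-span of $r_1,r_2,r_3$ is an ideal. The quotient ring $R$ is free over $k[[x_1,x_2]]$ on the standard monomials. Thus $R$ is Cohen-Macaulay of dimension two, and $R/(x_1,x_2)=\Lambda$.

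Let $J$ be a minimal reduction of $\m$. By Lemma \ref{nil}, the $y_i$ generate the maximal ideal of $R/J$. Hence $v$ is in the socle of $R/J$. By $r_1$ so is $w$, and by $r_2$ we get $z^{s+1}\in J$. Thus $\Lambda$ maps onto $R/J$, and comparing lengths gives $R/J\cong\Lambda$. Hence $R\in\mathcal C(H)$.

In $R$ the element $v$ has order $a$, and since $s\geq a+2$ we have
$$y_iv=0,\qquad x_1v=z^{s+1}-x_2^2w\in\m^{a+2},\qquad x_2^3v=z^{s+2}\in\m^{a+4}.$$
So $v^*$ is killed by a power of $G_+$, and $\depth G=0$.

\smallskip
\noindent{\bf Case 3:} $H(a+1)=1$ and $H(a)=2$.

For $n<a$ we have $H(n)\leq\partial_{n+1}(H(n+1))\leq H(n+1)$. Hence $H(n)=2$ for $1\leq n\leq a$. As $H\neq(1,2,1,\ldots,1)$, it follows that $a\geq 2$ and $L=(y^2,yz^a,z^{s+1})$. Set $\alpha=zx_1^{a-1}+x_2^{a+1}$ and
$$R=k[[x_1,x_2,y,z]]/(y^2,\ yz^a,\ z^{s+1}-\alpha y).$$
The three equations are the maximal minors of
$$\begin{pmatrix}z^a&y&0\\ \alpha&z^{s+1-a}&y\end{pmatrix},$$
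so $R$ is Cohen-Macaulay of dimension two, and $R/(x_1,x_2)=\Lambda$. Let $J$ be a minimal reduction of $\m$. By Lemma \ref{nil} we have $\m=J+(y,z)$, and so $\alpha y\in\m^ay\subseteq J$. As before, $R/J\cong\Lambda$ and $R\in\mathcal C(H)$.

The element $v=yz^{a-1}$ has order $a$ and is killed by $y$ and $z$. Moreover
$$x_1^{a-1}v=z^{a-2}(z^{s+1}-x_2^{a+1}y)\in\m^{2a},\qquad x_2^{a+1}v=z^{a+s}\in\m^{2a+2}.$$
So $v^*$ is again killed by a power of $G_+$, and $\depth G=0$.
\end{proof}

We close with the case $\m^3\subseteq J$, which follows from Theorem \ref{HF} and Example \ref{short}. The values $c=0$ and $c=1$ are Sally's theorem and Sally's conjecture.

\begin{Corollary}
Let $H=(1,h,c)$ with $0\leq c\leq\binom{h+1}{2}$. All the rings in $\mathcal C(H)$ have a Cohen-Macaulay associated graded ring if and only if $c=0$ or $c>\binom h2$. They all have an almost Cohen-Macaulay associated graded ring if and only if $c\leq 1$ or $c>\binom h2$.
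\end{Corollary}

\end{document}
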